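\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Init}{\mathsf{Init}}

\title{Weighted $(\alpha,\beta)$-Spanners of Optimal Size\\
with Logarithmic Multiplicative Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every weighted $n$-vertex graph has a subgraph with $O(n^{1+1/k})$ edges in which any path can be replaced at a cost of $2k-1$ times its heaviest edge plus $\min\{k,O(\log k)\}$ times the rest of its weight. This strengthens Tzalik's weighted $(k,k-1)$-spanner of size $\tilde O(n^{1+1/k})$ in three ways. The multiplicative stretch drops from $k$ to $O(\log k)$ while $\alpha+\beta$ stays $2k-1$, the size is optimal under the girth conjecture, and the additive error depends only on the path being replaced.
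\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph with $n$ vertices and positive edge weights. A \emph{spanner} of $G$ is a sparse subgraph whose distances are close to those of $G$~\cite{PS89}. The greedy algorithm of Alth\"ofer et al.~\cite{ADD93} keeps $O(n^{1+1/k})$ edges and stretches every distance by at most $2k-1$. Under the girth conjecture of Erd\H{o}s, neither bound can be improved. That obstruction concerns single edges, however, and longer paths can be treated much better. For a path $P$, write $w(P)$ for its total weight and $W(P)$ for the weight of its heaviest edge.

\begin{definition}
A subgraph $H\subseteq G$ is a \emph{local $(\alpha,\beta)$-spanner} if every path $P$ of $G$, with ends $x$ and $y$, satisfies
\[
\dist_H(x,y)\le \alpha\, w(P)+\beta\, W(P).
\]
If this holds with the largest weight $W_{\max}(G)$ in place of $W(P)$, then $H$ is an \emph{$(\alpha,\beta)$-spanner}.
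\end{definition}

\paragraph*{Unweighted graphs.}
Baswana, Kavitha, Mehlhorn and Pettie~\cite{BKMP10} constructed $(k,k-1)$-spanners with $O(kn^{1+1/k})$ edges. Ben-Levy and Parter~\cite{BP20} obtained $(O(k^\varepsilon),O_\varepsilon(k))$-spanners. The best known bound is due to Chechik and Lifshitz~\cite{CL26}. For a given $d\le k$, they use $O(n^{1+1/k}+(k+d\log d)n)$ edges to bring all pairs at distance at most $d$ within distance $2k+O(d\log d)$. This yields an $(O(\log k),O(k))$-spanner with $O(n^{1+1/k}+kn)$ edges.

\paragraph*{Weighted graphs.}
Less is known when there are weights. Elkin, Gitlitz and Neiman~\cite{EGN22} gave local $(O(1),k^{O(1)})$-spanners. Popova and Tzalik~\cite{PT26} showed that $O(n^{1+1/k})$ edges suffice to stretch only the heavier half of the edges of a path, by $2k-1$ each. Tzalik~\cite{Tza26} then proved that weighted graphs have $(k,k-1)$-spanners with $\tilde O(n^{1+1/k})$ edges, with the error measured by $W_{\max}(G)$. That paper leaves open whether the size can be $O(n^{1+1/k})$, and whether the constructions of~\cite{BP20,CL26} have weighted analogues. In other words:

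\begin{question}
Can weighted graphs match the best known unweighted stretch, with only $O(n^{1+1/k})$ edges?
\end{question}

We show that they can. All logarithms written $\log$ are to base $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge2$ be an integer and let $\alpha=\min\{k,C\log k\}$. Every weighted $n$-vertex graph $G$ has a subgraph $H$ with $O(n^{1+1/k})$ edges such that every $x$--$y$ path $P$ of $G$ satisfies
\begin{equation}\label{eq:main}
\dist_H(x,y)\le (2k-1)\,W(P)+\alpha\,\bigl(w(P)-W(P)\bigr).
\end{equation}
That is, $H$ is a local $(\alpha,2k-1-\alpha)$-spanner. The constant in the size bound does not depend on $k$, and $H$ can be computed in expected polynomial time.
\end{theorem}

Since $\alpha\le k$, the subgraph $H$ is a local $(k,k-1)$-spanner, so the theorem strengthens the main result of~\cite{Tza26} for every $k\ge 2$. Under the girth conjecture, the size and the coefficient $2k-1$ are both best possible, as one sees from paths with a single edge. We do not determine the best $\alpha$. Whether $\alpha=O(1)$ is possible is open even without weights~\cite{CL26}. In Section~\ref{sec:final} we show that the weighted and unweighted questions are equivalent, up to constant factors in the stretch and polylogarithmic factors in the size.

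\paragraph*{Conceptual contribution.}
A weighted construction has to serve many weight scales, and the budget allows only a constant number of graphs of size $n^{1+1/k}$. We run one greedy procedure for all scales together, and show that what remains to be added at each scale is smaller by a polylogarithmic factor. We also use an exchange between size and stretch, which makes the spanners for different path lengths shrink geometrically.

\paragraph*{Comparison to~\cite{CL26}.}
The pruning hierarchy in Section~\ref{sec:bounded} is that of Chechik and Lifshitz, and it is the source of the factor $\log k$. Our work lies in making it function with weights, at all scales and lengths, within the optimal size. Theorem~\ref{thm:main} gives something new for unweighted graphs too: it removes the term $kn$ from the size, and one subgraph serves all distances. For small $d$, their error $O(d\log d)$ is smaller than our $O(d\log k)$. We recover their bound, with weights, when $k\le\sqrt{\log n/\log\log n}$ (Remark~\ref{rem:short}).

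\section{Technical Overview}

\subsection{The pruning hierarchy}

Suppose first that $G$ is unweighted and that we care about paths of length at most $d$. Prune every vertex that has $\sqrt n$ vertices within distance $r_1$. About $\sqrt n$ centers hit these balls, so we can afford to join all pairs of centers. A path through a pruned vertex can then be replaced at cost $4r_1+O(d)$.

Among the remaining vertices, balls of radius $r_1$ are small. We can therefore repeat the step with balls of size $n^{1/4}$ and radius $r_2\approx r_1/2$, joining only those centers that are within distance $r_1$. In general, level $i$ bypasses subpaths of length $\ell_i\approx d/2^i$, which requires $r_{i-1}=2r_i+O(\ell_i)$. After about $\log d$ levels, the greedy spanner with stretch about $k/d$ is sparse on what is left. Each level adds $O(d)$ to the top radius, and the resulting bound is $2k+O(d\log d)$.

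\subsection{Adding weights}

With weights, the hierarchy must be built for each possible value $W$ of the heaviest edge. This causes three problems.

\paragraph*{Short paths may have many edges.}
Joining two nearby centers could now be expensive. We first build a subgraph $M$ of linear size such that every pair is joined by a walk of constant stretch with only polylogarithmically many edges outside $M$. We then measure radii in a metric that charges a small fee for each edge still to be bought.

\paragraph*{The last greedy step cannot be repeated at each scale.}
We run it once, at the start, and skip an edge whenever both of its ends already lie in a subgraph of large minimum degree, the \emph{core}. At each scale we then prune the core. The unpruned part is sparser than the core, so the number of vertices more than $j$ hops from a pruned vertex decays exponentially in $j$. Vertices within $O(\log k)$ hops can borrow the centers of a pruned vertex, and the others are few enough to be treated again.

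\paragraph*{Even a spanning forest per scale is too much.}
Below the top level, only a sparse net of the core is connected to the centers.

\subsection{Treating all lengths together}

Put $\Delta=k^2/\ln n$. Changing $k$ by $\Delta$ changes $n^{1/k}$ by a constant factor. Long paths allow an error larger than $\Delta$, so for them we increase $k$, and the sizes decay geometrically with the length. For short paths we decrease $k$ by $\Delta/4$, which absorbs the error at a constant cost in size. When $\Delta$ is too small for this, $n^{1/k}$ is very large, and a direct argument handles the paths that are dominated by one edge.

\section{The Algorithm}

We write $B_G(u,r)$ for the set of vertices within distance $r$ of $u$. The \emph{stretch} of an edge $e=uv$ in $H$ is $\dist_H(u,v)/w(e)$. Hops and girth count edges and ignore weights. We use the standard fact that the balls with at least $N$ vertices can all be hit by $O((n/N)\log n)$ vertices, found greedily.

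\subsection{Greedy initialization}

The following is a variant of the greedy clustering of~\cite{PT26}. For an integer $D\ge1$, the \emph{$D$-core} of a graph is its largest subgraph of minimum degree greater than $D$. A graph on $n$ vertices with more than $Dn$ edges has a nonempty $D$-core. We also use the Moore bound: in a graph with girth greater than $2s$ and minimum degree greater than $D$, every vertex has more than $D^j$ vertices within $j$ hops, for $1\le j\le s$.

The procedure $\Init(s,D)$ starts from an empty graph $I$ and scans the edges of $G$ in nondecreasing order of weight. It adds $e=uv$ to $I$ unless
\begin{itemize}
\item $I$ already has a $u$--$v$ path with at most $2s-1$ edges, or
\item both $u$ and $v$ lie in the $D$-core of the current graph $I$.
\end{itemize}
Without the second rule, this is the \emph{greedy $(2s-1)$-spanner}.

\begin{lemma}\label{lem:init}
The graph $I=\Init(s,D)$ has girth greater than $2s$ and at most $(D+1)n$ edges. Suppose an edge $e$ has stretch greater than $2s-1$ in $I$. Then, for every $W\ge w(e)$, both ends of $e$ lie in the $D$-core of the graph formed by the edges of $I$ of weight at most $W$. In particular, each end $u$ satisfies $|B_G(u,j\,w(e))|>D^j$ for $1\le j\le s$.
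\end{lemma}

\begin{proof}
The last edge of a cycle of length at most $2s$ would be skipped by the first rule. If $I$ had more than $(D+1)n$ edges, it would have a subgraph of minimum degree at least $D+2$, whose last edge would be skipped by the second rule. An edge of stretch greater than $2s-1$ must have been skipped by the second rule, at a time when no edge of $I$ was heavier. The Moore bound gives the final statement.
\end{proof}

In particular, every edge has stretch at most $2k-1$ in $\Init(k,\lceil n^{1/k}\rceil)$.

\subsection{Walks with few missing edges}

Subgraphs of the following kind were introduced by Kogan and Parter~\cite{KP22} under the name \emph{missing spanners}. Elkin and Shabat~\cite{ES23} obtain better stretch with $O(n\log\log n)$ edges. We need linear size, so we give a proof. It uses the sampling hierarchy of~\cite{TZ06} and light initialization as in~\cite{ABS20}, and its last part follows the routing arguments of~\cite{BP20,EGN22}.

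\begin{lemma}\label{lem:missing}
There is a subgraph $M\subseteq G$ with $O(n)$ edges such that any two connected vertices $x,y$ are joined in $G$ by
\begin{enumerate}
\item a walk of weight at most $2\,\dist_G(x,y)$ with at most $h_1=2^{O((\log\log n)^2)}$ edges outside $M$;
\item a walk of weight at most $28\,\dist_G(x,y)$ with at most $h_2=\log^{O(1)}n$ edges outside $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Call an edge outside $M$ \emph{missing}. Set
\[
q_j=2^{(3/2)^j},\qquad t_j=2(j+2)^2,\qquad c_0=1,\qquad c_{j+1}=2t_jc_j,
\]
so that $c_j=2^{O(j\log j)}$. Let $J=O(\log\log n)$ be the least index with $q_J\ge n$.

\smallskip\noindent\emph{Construction.}
We build graphs $G_j$ on nested vertex sets $V_j$, starting from $G_0=G$. Each edge of $G_j$ stands for a walk in $G$ of the same weight with at most $c_j$ missing edges. To \emph{buy} the edge is to add this walk to $M$. In round $j<J$, keep each vertex of $V_j$ in $V_{j+1}$ independently with probability $1/q_j$. Each $a\in V_j$ buys its edges in $G_j$ in nondecreasing order of weight, and stops after the first one that leads to $V_{j+1}$. Therefore:
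\begin{quote}
$(*)$ each end of an unbought edge $f$ of $G_j$ has a bought edge to $V_{j+1}$ of weight at most $w(f)$.
\end{quote}
In $G_{j+1}$, join two vertices of $V_{j+1}$ by an edge standing for a lightest walk between them in $G_j$ with at most $2t_j$ unbought edges, if such a walk exists.

Finally, let $j_0=O(\log\log\log n)$ be the least index with $q_{j_0}\ge\log n$, and note that $c_{j_0}=O(\log n)$. For each $j$ with $j_0\le j<J$, buy a shortest-path forest of $G_{j_0}$ rooted at $V_j$. (In $(*)$ and in the definition of $G_{j+1}$, ``bought'' refers to round $j$ only.)

\smallskip\noindent\emph{Size.}
We have $\mathbb E|V_j|=4n/q_j^2$, and in round $j$ each vertex buys at most $q_j$ edges in expectation. So the rounds add at most $\sum_j4nc_j/q_j=O(n)$ edges in expectation. The forests add at most $Jc_{j_0}\cdot4n/\log^2n=O(n)$ in expectation. Also $\mathbb E|V_J|\le 4/n$. We repeat the construction until $M$ has $O(n)$ edges and $V_J=\emptyset$.

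\smallskip\noindent\emph{Part 1.}
Take a walk in $G_j$. Group its unbought edges, in order, into blocks of exactly $t_j$, leaving fewer than $t_j$ at the end. Just before the lightest edge of each block, insert a round trip to $V_{j+1}$ using $(*)$. The weight grows by a factor of at most $1+2/t_j$. The inserted visits cut the walk into parts with at most $2t_j$ unbought edges each. A part with both ends in $V_{j+1}$ can be replaced by an edge of $G_{j+1}$ that is no heavier, or deleted if it is closed. The first and last parts have at most $c_{j+1}$ missing edges each.

Since $\prod_j(1+2/t_j)\le e^{\pi^2/6-1}<2$, induction gives two facts for every $j$. First, $\dist_{G_j}\le2\,\dist_G$ on $V_j$. Second, $x$ and $y$ are joined by a walk of weight at most $2\,\dist_G(x,y)$ that consists of a (possibly absent) walk in $G_j$ and two end parts with at most $4c_j$ missing edges in total. Taking $j=J$ proves Part~1.

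\smallskip\noindent\emph{Part 2.}
By the second fact with $j=j_0$, it suffices to replace a walk $Q$ in $G_{j_0}$, of weight $L$, by a walk of weight at most $14L$ with at most $9^Jc_{j_0}$ missing edges. Let $\sigma$ be the metric of $G_{j_0}$. For $j_0\le j<J$ and $a,a'\in V_j$, applying $(*)$ to a shortest $a$--$a'$ path in $G_j$ shows that
\begin{equation}\label{eq:bunch}
\dist_M(a,a')\le2\sigma(a,a')\qquad\text{or}\qquad \sigma(a,V_{j+1})\le2\sigma(a,a').
\end{equation}

Put $\rho_j=9^{j-J}L$ and move along $Q$. At the current vertex $u$, let $j\ge j_0$ be the largest index with $\sigma(u,V_j)\le\rho_j$. Then $j<J$. Let $v$ be the last vertex at most $\rho_j$ further along $Q$, and let $a,a'$ be the roots of $u,v$ in the forest of $V_j$. We have $\sigma(u,a)\le\rho_j$ and $\sigma(v,a')\le2\rho_j$, so $\sigma(a,a')\le4\rho_j$. The choice of $j$ gives $\sigma(a,V_{j+1})>8\rho_j$. Hence \eqref{eq:bunch} yields $\dist_M(a,a')\le8\rho_j$, and so $\dist_M(u,v)\le11\rho_j$. Go to $v$ inside $M$, cross the next edge of $Q$ if there is one, and repeat.

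Every step that crosses an edge advances along $Q$ by more than $\rho_j\ge9^{-J}L$. So at most $9^J$ edges of $Q$ are crossed, and the total weight is at most $11L+L+11\rho_{J-1}\le14L$.
\end{proof}

The next lemma is used only when $n^{1/k}$ is large.

\begin{lemma}\label{lem:two}
There is a subgraph $K\subseteq G$ with $n\cdot2^{O((\log\log n)^2)}$ edges with the following property. Let $P$ be an $x$--$y$ path and let $A$ be a set of at most two of its edges. If $|B_G(x,\rho)|\cdot|B_G(y,\rho')|\ge n$, then
\[
\dist_K(x,y)\le 2\rho+2\rho'+w(A)+2\bigl(w(P)-w(A)\bigr).
\]
\end{lemma}

\begin{proof}
For $0\le j\le\log n$, let $R_j$ be a set of $O(2^{-j}n\log n)$ vertices hitting all balls with at least $2^j$ vertices. Let $M'$ consist of $M$ and a shortest-path forest rooted at each $R_j$. Consider all pairs in $R_j\times R_{j'}$ with $2^{j+j'}\ge n/4$; there are $O(n\log^3n)$ of them. For each, take a lightest connecting walk among those with at most $3h_1+2$ edges outside $M'$. Let $K$ be the union of $M'$ and these walks.

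Given $x$ and $y$, round the sizes of the two balls down to $2^j$ and $2^{j'}$. Let $c,c'$ be the roots of $x,y$ in the forests of $R_j,R_{j'}$. Go from $c$ to $x$ in the forest, follow $P$ with each of the at most three subpaths of $P-A$ replaced by Lemma~\ref{lem:missing}(1), and go from $y$ to $c'$ in the forest. This walk is a candidate for the pair $(c,c')$, so $\dist_K(c,c')\le\rho+\rho'+w(A)+2(w(P)-w(A))$. It remains to add the two forest paths.
\end{proof}

\subsection{Reducing the range of weights}

We use a standard contraction (see, e.g., \cite{MPVX15}). For an integer $j$, form the \emph{piece} $G^{(j)}$ as follows. Delete the edges heavier than $n^{j+1}$ and contract those of weight at most $n^{j-1}$. Then keep one lightest edge from each parallel class, and delete loops and isolated vertices.

\begin{lemma}\label{lem:contract}
The pieces have at most $4n$ vertices in total. Let $H$ contain a minimum spanning forest of $G$ and the edges of a subgraph $H^{(j)}\subseteq G^{(j)}$. Let $n^j\le W\le n^{j+1}$, and let $P$ be an $x$--$y$ path with $W(P)\le W$. Then either $\dist_H(x,y)\le W$, or $G^{(j)}$ has an $x'$--$y'$ path $P'$ with $w(P')\le w(P)$ and $W(P')\le W$ such that $\dist_H(x,y)\le\dist_{H^{(j)}}(x',y')+W$.
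\end{lemma}

\begin{proof}
Every vertex of $G^{(j)}$ meets a forest edge with weight in $(n^{j-1},n^{j+1}]$, and each forest edge is of this kind for two values of $j$. This gives the bound $4n$. Let $x',y'$ be the images of $x,y$. If they differ, the image of $P$ contains a suitable $P'$. A simple path in $H^{(j)}$, possibly a single vertex, lifts to $H$ by inserting fewer than $n$ forest edges, each of weight at most $n^{j-1}\le W/n$.
\end{proof}

\subsection{Paths of bounded relative length}\label{sec:bounded}

In this subsection $16\le k\le\lceil\ln n\rceil$, and $\kappa\in[k/2,2k]$ and $d\in[1,k]$ are real numbers.

\begin{theorem}\label{thm:bounded}
There is a subgraph $H=H(\kappa,d)$ with $O(n^{1+1/\kappa})$ edges such that, for every $W>0$, every $x$--$y$ path $P$ with $W(P)\le W$ and $w(P)\le dW$ satisfies
\[
\dist_H(x,y)\le(2\kappa+C_0\,d\log k)\,W .
\]
Here $C_0\ge1$ is an absolute constant.
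\end{theorem}

We give the construction here and prove the theorem in Section~\ref{sec:analysis}. By Lemma~\ref{lem:contract} we may work in one piece $G^{(j)}$, which we again call $G$. It has $\nu\le n$ vertices, and we may spend $O(\nu n^{1/\kappa})$ edges on it. The \emph{scales} of the piece are the $O(k\log n)$ numbers $n^j(1+1/k)^i$, from $n^j$ up to the first one that exceeds $n^{j+1}$.

\paragraph*{Parameters.}
Let $\Gamma=\log^\gamma n$, where $\gamma\ge3$ is a constant fixed in Lemma~\ref{lem:size}. Set
\begin{gather*}
D=\lceil n^{1/(\kappa+1)}\rceil,\qquad g=2n^{1/(5k^2)},\qquad D'=\lceil2gD\rceil,\qquad b=\lceil\log_g\Gamma\rceil,\\
m=\lceil\log 4d\rceil,\qquad s=\lceil(\kappa+1)/2^m\rceil+2b,\qquad h=\max\{s,h_2\}.
\end{gather*}
For $1\le i\le m$, set
\[
N_i=\Gamma n^{2^{-i}},\qquad \ell_i=32d/2^i,\qquad \theta_i=28\ell_i+b+1 .
\]
Define radii by $r_m=s+1$ and $r_{i-1}=2r_i+4\theta_i+8b$.

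\paragraph*{The part shared by all scales.}
Let $S_1$ be a set of $O(\nu\log n/N_1)$ vertices hitting all balls of $G$ with at least $N_1$ vertices. Let $F$ be the union of $I=\Init(s,D')$, the graph $M$ of Lemma~\ref{lem:missing}, and a shortest-path forest rooted at $S_1$. Start with $H=F$.

\paragraph*{The work at one scale.}
Divide all weights by the scale, so that the scale is $1$. Let $\mu$ be the shortest-path metric obtained by adding $1/h$ to the weight of every edge outside $F$. By Lemma~\ref{lem:missing}(2),
\begin{equation}\label{eq:mu}
\dist_G(u,v)\le\mu(u,v)\le28\,\dist_G(u,v)+1 .
\end{equation}
To \emph{link} $u$ and $v$ is to add a $\mu$-shortest path between them to $H$. This adds at most $h\,\mu(u,v)$ edges and ensures $\dist_H(u,v)\le\mu(u,v)$. Let $T$ be the $D'$-core of the graph formed by the edges of $I$ of weight at most $1$.

\begin{enumerate}
\item \textbf{Prune.} Put $U_0=V(T)$. For $i=1,\dots,m$, put
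\[
L_i=\{u\in U_{i-1}:|B_\mu(u,r_i)\cap U_{i-1}|\ge N_i\},\qquad U_i=U_{i-1}\setminus L_i .
\]
\item \textbf{Choose centers.} For $2\le i\le m$, choose $S_i\subseteq U_{i-1}$ so that $\mu(u,S_i)\le r_i$ for all $u\in L_i$, and so that only $O(\nu\log^2n/\Gamma)$ pairs in $S_i$ are within $\mu$-distance $r_{i-1}$. Claim~\ref{clm:centers} shows how.
\item \textbf{Link centers.} For $1\le i\le m$, link every pair in $S_i$ within $\mu$-distance $r_{i-1}$.
\item \textbf{Link portals.} Choose a maximal set of vertices of $T$ that are pairwise more than $2b$ hops apart in $T$, and call them \emph{portals}. For $2\le i\le m$, link each portal $z$ with $\mu(z,S_i)\le r_{i-1}$ to a $\mu$-nearest vertex of $S_i$.
\item \textbf{Clean up.} Let $X$ be the set of vertices of $T$ that are more than $b$ hops in $T$ from $L_1\cup\dots\cup L_m$. Add the greedy $(2s-1)$-spanner of the edges of $G$ that have weight at most $1$ and both ends in $X$.
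\end{enumerate}

\section{The Analysis}\label{sec:analysis}

\subsection{Setup and parameters}

\begin{claim}\label{clm:params}
We have $D'=O(n^{1/\kappa})$, $D^s\ge N_m$ and $b=O(\log k)$. Moreover,
\begin{equation}\label{eq:r0}
r_0\le\kappa+O\bigl(d(b+m)\bigr)=\kappa+O(d\log k).
\end{equation}
\end{claim}

\begin{proof}
The bound on $D'$ follows from $\frac1\kappa-\frac1{\kappa+1}\ge\frac1{5k^2}$. Since $g\le D^2$, we have $D^s\ge n^{2^{-m}}g^b\ge N_m$. If $k\ge(\log n)^{1/4}$, then $b=O(\log\log n)=O(\log k)$. Otherwise $\log g\ge\sqrt{\log n}/5$, and $b=O(1)$. Finally,
\[
r_0=2^m(s+1)+\sum_{i=1}^m2^{i-1}(4\theta_i+8b).
\]
Here $2^m<8d$, $\;2^ms\le\kappa+1+2^m(2b+1)$ and $2^i\ell_i=32d$, which gives \eqref{eq:r0}.
\end{proof}

\subsection{The size of $H(\kappa,d)$}

The next three claims concern one scale.

\begin{claim}\label{clm:centers}
Step 2 can be carried out in expected polynomial time, and Steps 3 and 4 create $O(m\nu\log^2n/\Gamma)$ links.
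\end{claim}

\begin{proof}
For $i\ge2$, put each vertex of $U_{i-1}$ in $S_i$ independently with probability $p=3\ln n/N_i$. With probability at least $1-n^{-2}$, every $u\in L_i$ has $\mu(u,S_i)\le r_i$. Every vertex of $U_{i-1}$ has fewer than $N_{i-1}$ vertices of $U_{i-1}$ within $\mu$-distance $r_{i-1}$. Since $N_i^2=\Gamma N_{i-1}$, the expected number of pairs in $S_i$ within this distance is at most $\nu N_{i-1}p^2=9\nu\ln^2n/\Gamma$. By Markov's inequality, both requirements of Step 2 hold with constant probability.

For $i=1$, we have $|S_1|^2=O(\nu^2\log^2n/(\Gamma^2n))=O(\nu\log^2n/\Gamma)$. The sets of vertices within $b$ hops of different portals are disjoint. Since $b\le s$, the Moore bound shows that each has at least $(D')^b\ge\Gamma$ vertices. So there are at most $\nu/\Gamma$ portals.
\end{proof}

\begin{claim}\label{clm:sparse}
A subgraph of $G$ on a vertex set $Y\subseteq U_m$, with edge weights at most $1$ and girth greater than $2s$, has at most $D|Y|$ edges.
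\end{claim}

\begin{proof}
Otherwise its $D$-core contains a vertex $u$. By the Moore bound, at least $D^s\ge N_m$ vertices of $U_m$ lie within $s$ hops of $u$. They are within $\mu$-distance $s(1+1/h)\le r_m$ of $u$. Hence $u\in L_m$, which contradicts $u\in U_m$.
\end{proof}

\begin{claim}\label{clm:X}
Step 5 adds at most $D\nu/\Gamma$ edges.
\end{claim}

\begin{proof}
Let $X_j$ be the set of vertices of $T$ more than $j$ hops from $L_1\cup\dots\cup L_m$. Thus $X_0=U_m$ and $X_b=X$. For $j\ge1$, a vertex of $X_j$ has more than $D'$ neighbors in $T$, all of them in $X_{j-1}$. Claim~\ref{clm:sparse}, applied to $T[X_{j-1}]$, gives $D'|X_j|\le2D|X_{j-1}|$, and so $|X_j|\le|X_{j-1}|/g$. Hence $|X|\le\nu/g^b\le\nu/\Gamma$. The greedy spanner on $X$ has girth greater than $2s$, so Claim~\ref{clm:sparse} applies to it as well.
\end{proof}

\begin{lemma}\label{lem:size}
If $\gamma$ is a large enough absolute constant, then $O(\nu n^{1/\kappa})$ edges are added in the piece.
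\end{lemma}

\begin{proof}
The graph $F$ has $O(\nu D')$ edges, and each link adds at most $hr_0$ edges. So all scales together add
\[
O(k\log n)\cdot O\bigl(hr_0\,m\log^2n+D\bigr)\cdot\nu/\Gamma
\]
further edges. Each of $k,h,r_0,m$ is $\log^{O(1)}n$, with an exponent that does not depend on $\gamma$. For large $\gamma$, the expression is therefore $O(\nu D)$.
\end{proof}

\subsection{The stretch of $H(\kappa,d)$}

We keep a scale fixed and normalized to $1$.

\begin{lemma}\label{lem:jump}
Let $u\in L_i$, and let $a,a'$ be within $\mu$-distance $\theta_i$ of $u$. If $i\ge2$, assume also that $a,a'\in V(T)$. Then $\dist_H(a,a')\le2r_{i-1}$.
\end{lemma}

\begin{proof}
We first find $c\in S_i$ such that both $\mu(a,c)$ and $\dist_H(a,c)$ are at most $r_i+\theta_i+4b$.

Suppose $i=1$. The ball $B_G(u,r_1)$ has at least $N_1$ vertices, so $\dist_G(a,S_1)\le r_1+\theta_1$. Take $c$ to be the root of $a$ in the forest, which is part of $F$.

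Suppose $i\ge2$. Some portal $z$ is within $2b$ hops of $a$ in $T\subseteq F$. Then $\mu(z,S_i)\le r_i+\theta_i+2b\le r_{i-1}$. Take $c$ to be the center linked to $z$.

Choose $c'$ for $a'$ in the same way. Then $\mu(c,c')\le2(r_i+\theta_i+4b)+2\theta_i=r_{i-1}$, so $c$ and $c'$ are equal or linked. The route from $a$ through $c$ and $c'$ to $a'$ has weight at most $2r_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:route}
If an $x$--$y$ path $P$ has $W(P)\le1$ and $w(P)\le d$, then $\dist_H(x,y)\le2r_0$.
\end{lemma}

\begin{proof}
Call an edge of $P$ \emph{distant} if its stretch in $H$ exceeds $2s-1$. Both ends of a distant edge lie in $T$, by Lemma~\ref{lem:init}. By Step 5, one of them lies outside $X$, and so is within $b$ hops in $T$ of some $u\in L_i$. Fix such an $i$ as the \emph{level} of the edge. If a subpath of $P$ contains this edge and has weight at most $\ell_i$, then by \eqref{eq:mu} all its vertices are within $\mu$-distance $\theta_i$ of $u$.

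If some distant edge has level $1$, then Lemma~\ref{lem:jump} applies to $x$ and $y$, because $\ell_1\ge d$. So assume that all levels are at least $2$.

Walk along $P$, replacing each non-distant edge by a shortest path in $H$. These replacements cost at most $2sd\le2^ms/2\le r_0/2$ in total. On reaching the first end $a$ of a distant edge of level $i$, \emph{jump} to the far end $a'$ of the last distant edge for which $w(P[a,a'])\le\ell_i$, and continue from there. Such an edge exists because $\ell_i\ge1$. Both $a$ and $a'$ lie in $T$, so by Lemma~\ref{lem:jump} the jump costs at most
\[
2r_{i-1}\le\frac{4r_0}{2^i}=\frac{r_0}{8d}\,\ell_i .
\]
If the next jump starts at $a^+$ with the distant edge $e^+$, then $\ell_i<w(P[a,a^+])+w(e^+)$ by the choice of $a'$. Hence the values $\ell_i$ of all jumps but the last sum to at most $2d$, and these jumps cost at most $r_0/4$. The last jump costs at most $2r_1\le r_0$. The total is less than $2r_0$.
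\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Take a minimum spanning forest together with the edges chosen in all pieces. The size bound follows from Lemmas~\ref{lem:contract} and~\ref{lem:size}. Given $W$, use the piece with $n^j\le W<n^{j+1}$ and round $W$ up to the next scale. Lemmas~\ref{lem:contract} and~\ref{lem:route} give $\dist_H(x,y)\le(2r_0(1+1/k)+1)W$. Now apply \eqref{eq:r0}.
\end{proof}

\subsection{Paths dominated by one edge}

From now on, for an $x$--$y$ path $P$, we write $W=W(P)$ and $\delta=w(P)-W$. Recall that $\Delta=k^2/\ln n$. From $\frac1k-\frac1{k+t}=\frac{t}{k(k+t)}$ we get
\begin{equation}\label{eq:exchange}
n^{1/(k+t)}\le e^{-t/(2\Delta)}\,n^{1/k}\qquad\text{for }0\le t\le k .
\end{equation}
So if $t\le k$ runs over a doubling sequence that starts at $\Omega(\Delta)$, then $\sum_tn^{1+1/(k+t)}=O(n^{1+1/k})$.

\begin{lemma}\label{lem:dominated}
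Let $k\le\lceil\ln n\rceil$, and let $t_0$ be an integer with $4\le t_0\le k/2$, $\;t_0=O(\log k)$ and $\Delta=O(t_0)$. There is a subgraph $H$ with $O(n^{1+1/k})$ edges in which every path with $\delta\le W/4$ satisfies $\dist_H(x,y)\le(2k-1)W+4t_0\delta$.
\end{lemma}

\begin{proof}
Let $t$ range over the numbers $t_0,2t_0,4t_0,\dots$ that are at most $k/2$, and put $D_t=\lceil n^{1/(k+t)}\rceil$. Let $H$ be the union of $\Init(k,\lceil n^{1/k}\rceil)$, the graph $K$ of Lemma~\ref{lem:two}, and all the graphs $\Init(k-t,D_t)$ and $\Init(2t,D_t)$. The last two families have $O(n^{1+1/k})$ edges in total, by \eqref{eq:exchange}. The hypotheses give $k=O(\sqrt{\log n\log\log n})$, so $K$ also has $O(n^{1+1/k})$ edges.

Let $e$ be a heaviest edge of $P$. Suppose its stretch is at most $2(k-t)-1$ for the largest $t$, which exceeds $k/4$. Replacing the edges one by one then costs at most $(2k-1-k/2)W+2k\delta\le(2k-1)W$. Otherwise, let $t$ be the smallest value for which the stretch of $e$ exceeds $2(k-t)-1$. There are two cases.

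Suppose every other edge of $P$ has stretch at most $4t$. We again replace the edges one by one. If $t=t_0$, the cost is at most $(2k-1)W+4t_0\delta$. If $t>t_0$, then $e$ has stretch at most $2k-1-t$ by the minimality of $t$, and the cost is at most $(2k-1-t)W+4t\delta\le(2k-1)W$.

Suppose instead that another edge has stretch greater than $4t$. By symmetry, it lies between $x$ and $e$. Lemma~\ref{lem:init} gives
\[
|B_G(x,(2t+1)\delta)|\ge D_t^{2t},\qquad |B_G(y,(k-t)W+\delta)|\ge D_t^{k-t}.
\]
The product is at least $n$, so Lemma~\ref{lem:two} with $A=\{e\}$ yields
\[
\dist_H(x,y)\le(2k-1)W-(2t-2)W+(4t+6)\delta\le(2k-1)W .
\]
The last step uses $t\ge4$ and $\delta\le W/4$.
\end{proof}

\subsection{Bounded $k$}

\begin{lemma}\label{lem:smallk}
For every fixed $k\ge2$, there is a local $(k,k-1)$-spanner with $O(n^{1+1/k})$ edges.
\end{lemma}

\begin{proof}
Let $k\ge3$ and $D=\lceil n^{1/k}\rceil$, and take $H=\Init(k,D)\cup\Init(\lceil k/2\rceil,D)\cup K$. If at most one edge of $P$ has stretch greater than $k$, replacing the edges one by one costs at most $k\,w(P)+(k-1)W$. Otherwise let $e,e'$ be the first and last such edges, and let $Q$ be the subpath that begins with $e$ and ends with $e'$. By Lemma~\ref{lem:init}, we may apply Lemma~\ref{lem:two} to $Q$ with $A=\{e,e'\}$, $\rho=\lceil k/2\rceil w(e)$ and $\rho'=\lfloor k/2\rfloor w(e')$. The ends of $Q$ are then at distance at most
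\[
\bigl(2\lceil k/2\rceil+1\bigr)w(e)+\bigl(2\lfloor k/2\rfloor+1\bigr)w(e')+2\bigl(w(Q)-w(A)\bigr)\le k\,w(Q)+2W .
\]
The edges outside $Q$ have stretch at most $k$, and $2\le k-1$.

For $k=2$ we use the clustering behind the $+2$ spanner~\cite{ACIM99}; see~\cite{ABS20,EGN23} for weighted versions. Scan the edges in nondecreasing order of weight, and keep an edge if both ends are unclustered. As soon as an unclustered vertex has $\lceil\sqrt n\rceil$ kept edges to unclustered vertices, make it a center, and mark it and these neighbors as clustered. Charging each kept edge to the end that is clustered first (or to either end if there is none) shows that $O(n^{3/2})$ edges are kept. There are at most $\sqrt n$ centers; add a shortest-path tree from each. If $P$ has a discarded edge, then a vertex of $P$ is within distance $W$ of a center. Hence $\dist_H(x,y)\le w(P)+2W\le2w(P)+W$.
\end{proof}

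\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large and that $k\le\lceil\ln n\rceil$. Indeed, the right side of \eqref{eq:main} increases with $k$, and $k=\lceil\ln n\rceil$ already gives $O(n)$ edges. For $k\ge16$, we prove \eqref{eq:main} with $C\log k$ in place of $\alpha$, for some absolute constant $C\ge16$. This suffices, because the values of $k$ with $k\le C\log k$ are bounded, include all $k<16$, and are covered by Lemma~\ref{lem:smallk}.

Put $\lambda=\log k$ and $d_0=\max\{2,\Delta/(4C_0\lambda)\}$. Since $\Delta\le2k$, we have $d_0\le k/\lambda$. The spanner is the union of the subgraphs used in the following cases.

\smallskip\noindent\emph{Short paths: $w(P)\le\frac58d_0W$.}
If $d_0=2$, then $\delta\le W/4$ and $\Delta\le8C_0\lambda$. Apply Lemma~\ref{lem:dominated} with $t_0=\lceil\lambda\rceil$.

If $d_0>2$, then $\Delta=4C_0d_0\lambda\ge8$. Use $H(k-\Delta/4,d_0)$. Since $k-\Delta/4\ge k/2$, we have $n^{1/(k-\Delta/4)}\le e^{1/2}n^{1/k}$, so its size is $O(n^{1+1/k})$. Theorem~\ref{thm:bounded} gives
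\[
\dist_H(x,y)\le(2k-\Delta/2+\Delta/4)W\le(2k-1)W .
\]

\smallskip
All remaining paths have $w(P)>\frac54W$, and so $w(P)\le5\delta$. For them we use the graphs $H(k+d\lambda,d)$, where $d$ ranges over the numbers $d_0,2d_0,4d_0,\dots$ that are at most $k/\lambda$. Since $d_0\lambda=\Omega(\Delta)$, their total size is $O(n^{1+1/k})$ by \eqref{eq:exchange}. Let $d^*>k/(2\lambda)$ be the largest value of $d$.

\smallskip\noindent\emph{Intermediate paths: $\frac58d_0W<w(P)\le d^*W$.}
The smallest $d$ in the list with $w(P)\le dW$ satisfies $dW\le2w(P)\le10\delta$. Theorem~\ref{thm:bounded} gives
\[
\dist_H(x,y)\le\bigl(2k+(C_0+2)d\lambda\bigr)W\le(2k-1)W+10(C_0+3)\lambda\delta .
\]

\smallskip\noindent\emph{Long paths: $w(P)>d^*W$.}
Cut $P$ greedily into subpaths of weight at most $d^*W$. Any two consecutive subpaths together weigh more than $d^*W$, so there are at most $3w(P)/(d^*W)$ of them. Each can be replaced at cost $O(k)W$. Hence $\dist_H(x,y)=O(\lambda\,w(P))=O(\lambda\delta)$.

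\smallskip
Every step consists of greedy scans, shortest-path computations (some with a bound on the number of missing edges), and sampling that succeeds with constant probability. The expected running time is therefore polynomial.
\end{proof}

\begin{remark}\label{rem:short}
If $k\le\sqrt{\log n/\log\log n}$, then with $O(n^{1+1/k})$ edges we can also ensure
\[
\dist_H(x,y)\le(2k-1)W+O\bigl(\delta\log(2+\delta/W)\bigr).
\]
This follows from Theorem~\ref{thm:main} when $k<16$ or $w(P)>kW/2$. For the other cases, note that $b=O(1)$ and $\Delta=O(1)$ in this range. By \eqref{eq:r0}, the error term in Theorem~\ref{thm:bounded} becomes $O(d\log 2d)$. Use Lemma~\ref{lem:dominated} with $t_0=4$, and the graphs $H(k+d,d)$ for the powers of two $d\in[2,k]$, as in the case of intermediate paths.
\end{remark}

\section{Final Remarks and Open Problems}\label{sec:final}

Tzalik~\cite{Tza26} asked whether every unweighted $(\alpha,\beta)$-spanner has a weighted counterpart of similar size. Lemma~\ref{lem:missing} gives a positive answer if a constant factor may be lost in the stretch.

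\begin{proposition}\label{prop:reduction}
Let $\alpha,D\ge1$ and $\beta\ge0$. Suppose every unweighted graph on $\nu\le n$ vertices has an $(\alpha,\beta)$-spanner with at most $D\nu$ edges. Then every weighted $n$-vertex graph has a local $(O(\alpha),O(\beta))$-spanner with $Dn\log^{O(1)}n$ edges.
\end{proposition}

\begin{proof}
Work in one piece $G^{(j)}$. For each $W=2^in^j$ with $0\le i\le\lceil\log n\rceil$, form the unweighted graph that joins all pairs at distance at most $W$, and take an $(\alpha,\beta)$-spanner of it. Keep $M$ and, for each edge of this spanner, the walk given by Lemma~\ref{lem:missing}(2). A path with $W(P)\le W$ splits into at most $2w(P)/W+1$ subpaths of weight at most $W$. So its ends are at distance at most $56\alpha\,w(P)+28(\alpha+\beta)W$. For a path of the original graph, apply Lemma~\ref{lem:contract}, choose $W\le2W(P)$, and use $W(P)\le w(P)$.
\end{proof}

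\paragraph*{The remaining logarithm.}
The strongest form of Theorem~\ref{thm:main} would have a constant $\alpha$, and we have not been able to prove or refute it. The loss comes from the recurrence $r_{i-1}=2r_i+\Theta(\ell_i)$. Stretch $\alpha$ requires $\ell_i=\Omega(r_i/\alpha)$, so each of about $\log k$ levels inflates the radius by a factor $1+\Omega(1/\alpha)$. Proposition~\ref{prop:reduction} shows that weights are not the obstacle: an unweighted $(O(1),O(k))$-spanner of size $\tilde O(n^{1+1/k})$ would give a weighted one.

\begin{question}
Does Theorem~\ref{thm:main} hold with $\alpha=O(1)$? Without weights, this is the bound $2k+O(d)$ conjectured in~\cite{CL26}.
\end{question}

Our constant $C$ is large, so for small $k$ we improve on~\cite{Tza26} only in size and locality. For paths with two edges, \eqref{eq:main} can be achieved with $\alpha=1$~\cite{PT26}.

\begin{question}
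What is the best $\alpha$ in Theorem~\ref{thm:main} for small $k$? Is it achieved by a single greedy rule, such as the completion of~\cite{Tza26}?
\end{question}

\end{document}
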